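\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathbb M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\pd}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
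\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\BS}{BS}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A div--curl proof of vortex-sheet desingularization]
{A div--curl proof of vortex-sheet desingularization\\ in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Enciso, Fern\'andez and Meyer that
analytic vortex sheets of the 3D incompressible Euler equations are limits of
smooth vortex layers of thickness $O(\ep)$, on a time interval independent
of~$\ep$. We evolve the velocity in coordinates adapted to a transported
foliation of the whole domain. The resulting system does not contain~$\ep$, and
its only nonlocal term is controlled by an $L^2$ estimate for a div--curl
system, so no singular integral has to be estimated. The argument also yields
convergence at rate $O(\ep)$ and allows vorticities with nonzero mean.
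\end{abstract}

\maketitle

\section{Introduction}

This paper is about the approximation of vortex sheets by smooth solutions of
the 3D incompressible Euler equations. We work on $\M:=\T^2\times\R$, with
$\T:=\R/\mathbb Z$, and a prime denotes the first two components of a point or
of a vector. The equations for the vorticity are
\begin{equation}\label{E.Euler}
\pd_t\om+(u\cdot\nabla)\om=(\om\cdot\nabla)u\,,\qquad
u=\BS[\om]:=\curl(G*\om)\,,\qquad \Div\om=0\,.
\end{equation}
Here $G$ is the fundamental solution of $-\Delta$ on $\M$ such that
$G+\frac12|x_3|$ decays exponentially as $|x_3|\to\infty$. Thus $\BS[\om]$ is the
Biot--Savart integral of the periodic extension of~$\om$, summed symmetrically
over the periods.

A vortex sheet carried by the graph of a function $h(\cdot,t):\T^2\to\R$ is a
vorticity of the form
\begin{equation}\label{E.sing}
\om^\sing(x,t)=\varpi(x',t)\,\delta\big(x_3-h(x',t)\big)\,,
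\end{equation}
where $\varpi(s,t)\in\R^3$ is tangent to the graph and $\nabla_s\cdot\varpi'=0$.
The velocity $u^\sing:=\BS[\om^\sing]$ has traces $u^\pm(s,t)$ from above and
from below. By the classical jump relations, their average
$\tilde u:=\frac12(u^++u^-)$ is the principal value of the Biot--Savart integral
on the sheet. The motion is described by the Birkhoff--Rott system
\begin{equation}\label{E.BR}
\pd_th+\tilde u'\cdot\nabla_sh=\tilde u^3\,,\qquad
\pd_t\varpi+\sum_{j=1}^2\pd_{s_j}(\tilde u^j\varpi)=(\varpi'\cdot\nabla_s)\tilde u\,.
\end{equation}
Because of the Kelvin--Helmholtz instability, this problem is ill posed in
Sobolev spaces~\cite{CO}. Sulem, Sulem, Bardos and Frisch~\cite{SSBF} proved
that analytic data give rise to a unique local analytic solution.

In the plane, analytic sheets were obtained as limits of thin layers by
Benedetto and Pulvirenti~\cite{BP} for layers of constant vorticity, by
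Caflisch, Lombardo and Sammartino~\cite{CLS} for exponentially localized
layers, and by Enciso, Fern\'andez and Meyer~\cite{EFM2} for smooth compactly
supported ones. In three dimensions one must also show that the approximating
flows live long enough. A layer of thickness~$\ep$ has vorticity of
size~$\ep^{-1}$, so the lifespan given by the classical theory tends to zero
with~$\ep$.

This was recently achieved by Enciso, Fern\'andez and Meyer~\cite{EFM}. They
write the vorticity as a superposition of sheets,
\begin{equation}\label{E.layers}
\om_\ep(x,t)=\int_{-1}^1\varpi_{\ep,l}(x',t)\,
\delta\big(x_3-\nu_{\ep,l}(x',t)\big)\dd l\,,
\end{equation}
and solve the equations for the heights and the densities with an abstract
Cauchy--Kovalevskaya theorem. The bulk of their proof consists of H\"older
estimates, uniform in~$\ep$, for the complexified singular integral that gives
the velocity induced by one sheet on another, and for its dependence on the
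sheets.

Our aim is to show that these kernel estimates can be avoided altogether. We
complete the sheets to a foliation of~$\M$ and take as unknown the velocity,
which stays bounded as $\ep\to0$. In coordinates that flatten the leaves, the
pressure gradient solves a div--curl system with coefficients that are analytic
along the leaves and bounded across them. The Lax--Milgram lemma, the Sobolev
embedding and a Neumann series suffice to estimate it.

In informal terms, the result is the following. The precise statement, which
covers general layered data, is Theorem~\ref{T.main}.

\begin{theorem}[{\cite[Theorem 1.1]{EFM}}]\label{T.intro}
Let $(h,\varpi)$ be an analytic solution of~\eqref{E.BR}. There are $T,C>0$ and,
for each $\ep\in(0,1)$, a solution $\om_\ep\in C^\infty(\M\times[0,T])$
of~\eqref{E.Euler} of the form~\eqref{E.layers} such that, for all $t\in[0,T]$,
\begin{equation}\label{E.supp}
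\supp\om_\ep(\cdot,t)\subset\big\{x\in\M:|x_3-h(x',t)|\leq C\ep\big\}\,,
\end{equation}
and $\om_\ep(\cdot,t)\to\om^\sing(\cdot,t)$ in the sense of distributions as
$\ep\to0$.
\end{theorem}

From~\cite{EFM} we keep the layered data, the use of Nishida's theorem with the
slopes and the spacing of the leaves among the unknowns, and the identification
of the limit by compactness and uniqueness. Our coordinates are the
semi-Lagrangian, or isopycnal, coordinates of stratified flows, in which
Fradin~\cite{Fradin} has studied the Euler equations in Sobolev spaces.
Constantin, Kukavica and Vicol~\cite{CKV} used a div--curl system to propagate
analyticity in a single Lagrangian direction, for a time that depends on a
Sobolev norm in all the variables. The way we pass from $L^2$ to $L^\infty$
bounds comes from the regularity theory of laminates, due to Chipot,
Kinderlehrer and Vergara Caffarelli~\cite{CKVC}; see also~\cite{LN}.

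No result of~\cite{EFM} is used. Besides textbook facts, we rely on Nishida's
theorem, on the classical local theory for~\eqref{E.Euler}, and on the
uniqueness of analytic solutions of~\eqref{E.BR}. We do not discuss the
extension to closed surfaces outlined in~\cite[Section~7]{EFM}.

Section~\ref{S.setup} describes the data and states Theorem~\ref{T.main}. In
Section~\ref{S.effective} we introduce the effective system and show that its
solutions control those of the Euler equations. In Section~\ref{S.existence} we
solve it and prove Theorem~\ref{T.main}, leaving the div--curl estimate for
Section~\ref{S.divcurl}. Section~\ref{S.rate}, which is not needed for
Theorem~\ref{T.main}, provides the rate of convergence behind~\eqref{E.supp}.

\section{Layered data and the main result}\label{S.setup}

Let $\cH_\rho$ be the space of real functions on $\T^2$ that have a bounded
holomorphic extension to the strip $\{z\in\CC^2:|\operatorname{Im}z|<\rho\}$, and
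let $|f|_\rho$ be the supremum of the modulus of the extension. A solution
of~\eqref{E.BR} is called analytic if it is continuous in time with values in
$\cH_\rho^4$ for some $\rho>0$.

Fix $\rho_0>0$ and a non-integer $r>1$. For each $\ep\in(0,1)$ we are given
heights $\nu^0_{\ep,l}\in\cH_{\rho_0}$ and vector fields
$\widetilde\om^0_{\ep,l}\in\cH_{\rho_0}^3$, which are $C^r$ functions of
$l\in[-1,1]$ with values in these spaces. We assume that
\begin{equation}\label{E.spacing}
\big|\ep^{-1}\pd_l\nu^0_{\ep,l}-1\big|_{\rho_0}\leq\tfrac13\,.
\end{equation}
Then $(s,l)\mapsto(s,\nu^0_{\ep,l}(s))$ is a $C^r$ diffeomorphism of
$\T^2\times(-1,1)$ onto a thin open set $\cT^0_\ep\subset\M$. The initial
vorticity and its density are defined by
\[
\om^0_\ep\big(s,\nu^0_{\ep,l}(s)\big):=\widetilde\om^0_{\ep,l}(s)\,,\qquad
\om^0_\ep:=0\ \text{ outside }\cT^0_\ep\,,\qquad
\varpi^0_{\ep,l}:=\pd_l\nu^0_{\ep,l}\,\widetilde\om^0_{\ep,l}\,.
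\]
The remaining hypotheses are:
\begin{itemize}
\item[(H1)] $\widetilde\om^0_{\ep,l}=0$ for $|l|\geq\frac12$.
\item[(H2)] $\widetilde\om^0_{\ep,l}$ is tangent to the graph of $\nu^0_{\ep,l}$,
and $\Div\om^0_\ep=0$.
\item[(H3)] $C_0:=\sup_{\ep,l}\big(|\nu^0_{\ep,l}|_{\rho_0}
+|\nabla_s\nu^0_{\ep,l}|_{\rho_0}+|\varpi^0_{\ep,l}|_{\rho_0}\big)<\infty$.
\end{itemize}

We recall the classical local theory; see \cite[Chapter~4]{Chemin} and
\cite[Chapter~4]{MB}.\footnote{These books work on $\R^3$. The arguments are the
same on~$\M$, since near the origin $G$ differs from the Newtonian potential by
a smooth function.} For each divergence-free $\om^0\in C^r_c(\M)$,
equation~\eqref{E.Euler} has a unique maximal solution
$\om\in C_{\rm w}([0,T_*),C^r_c(\M))$, called the strong solution, where
$C_{\rm w}$ stands for weak-$*$ continuity. Its velocity is bounded in $C^{r+1}$
locally in time, and the flow $X_t$ of $u$ satisfies Cauchy's formula
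\begin{equation}\label{E.Cauchy}
\om(X_t(x),t)={\rm D}X_t(x)\,\om^0(x)\,.
\end{equation}
Moreover,
\begin{equation}\label{E.continuation}
T_*<\infty\quad\Longrightarrow\quad
\sup_{t<T_*}\|u(\cdot,t)\|_{W^{1,\infty}(\M)}=\infty\,.
\end{equation}
We write $\om_\ep$ for the strong solution with datum $\om^0_\ep$, $u_\ep$ for its
velocity, and $\cT_\ep(t):=X_t(\cT^0_\ep)$.

\begin{theorem}\label{T.main}
Assume~\eqref{E.spacing} and {\rm(H1)--(H3)}. There is $T>0$, depending only on
$C_0$ and~$\rho_0$, such that the following holds for all $\ep\in(0,1)$ and
$t\in[0,T]$.
\begin{itemize}
\item[\textbf{(i)}] The strong solution exists beyond time $T$, so
$\om_\ep\in C_{\rm w}([0,T],C^r_c(\M))$. The flow $X_t$ maps the graph of
$\nu^0_{\ep,l}$ onto the graph of an analytic function $\nu_{\ep,l}(\cdot,t)$, to
which $\om_\ep(\cdot,t)$ is tangent. The map $(s,l)\mapsto(s,\nu_{\ep,l}(s,t))$
is a $C^r$ diffeomorphism of $\T^2\times(-1,1)$ onto $\cT_\ep(t)$, and
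\eqref{E.layers} holds with
\[
\varpi_{\ep,l}(s,t):=\pd_l\nu_{\ep,l}(s,t)\,\om_\ep\big(s,\nu_{\ep,l}(s,t),t\big)\,.
\]
\item[\textbf{(ii)}] One has $\supp\om_\ep(\cdot,t)\subset\cT_\ep(t)$ and
$|\ep^{-1}\pd_l\nu_{\ep,l}-1|\leq\frac23$. In particular, $\cT_\ep(t)$ has width
less than $4\ep$.
\item[\textbf{(iii)}] Suppose that $\nu^0_{\ep,0}\to h^0$ and
$\int_{-1}^1\varpi^0_{\ep,l}\dd l\to\varpi^0$ in $\cH_{\rho_0}$ as $\ep\to0$. Then
the unique analytic solution $(h,\varpi)$ of~\eqref{E.BR} with data
$(h^0,\varpi^0)$ exists on $[0,T]$, and for every $k\in\mathbb N$
\[
\nu_{\ep,l}\to h\quad\text{and}\quad\int_{-1}^1\varpi_{\ep,l}\dd l\to\varpi
\qquad\text{in }C([0,T],C^k(\T^2))\,,
\]
the first limit being uniform in~$l$. Also,
$\om_\ep(\cdot,t)\to\om^\sing(\cdot,t)$ in the sense of distributions.
\end{itemize}
If the data are $C^\infty$ in $l$, then $\om_\ep\in C^\infty(\M\times[0,T])$.
\end{theorem}

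\begin{remark}
This contains \cite[Theorem 2.3]{EFM}. There the data are measured in a stronger
(H\"older) norm on the strip, and it is also assumed that $\ep$ is small, that
the heights and their derivatives have small imaginary parts, and that
$\om^0_\ep$ has zero mean.
\end{remark}

\subsection{Outline of the proof}

We label the leaves by $y=\ep l$ and add further leaves, with $|y|>\ep$, until
they fill~$\M$. If all of them move with the fluid, the material derivative
contains no derivative in~$y$. The slope of the leaves, their spacing and the
velocity then solve a system in which $\ep$ does not appear, and their initial
values are bounded and analytic along the leaves, uniformly in~$\ep$.

We solve this system in spaces that require no regularity in $y$, so the
thinness of the layer is not seen. The one estimate needed is
Proposition~\ref{P.divcurl}, which says that the div--curl system for the
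pressure gradient can be solved in these spaces without loss. Since the
vorticity is tangent to the leaves, it is stretched only by tangential
derivatives of the velocity, and the strong solution cannot break down.
Finally, the vorticity and its flux are exact $y$-derivatives up to bounded
terms. Integrating them across the layer gives~\eqref{E.BR} in the limit.

\section{An effective system for the velocity}\label{S.effective}

We use coordinates $(s,y)\in\T^2\times\R$ on a second copy of $\M$. For fields
defined there, $\Div$ and $\curl$ are the flat operators in $(s,y)$, taken in
the sense of distributions, and $\bar\nabla:=(\pd_{s_1},\pd_{s_2},0)$. Given
$c=(g,q)\in\R^2\times\R$, we define a vector $N$ and two matrices, all affine
in~$c$, by
\[
N:=(-g,1)\,,\qquad M_cv:=(v'+v^3g,\ qv^3)\,,\qquad B_cv:=(qv',\ N\cdot v)\,.
\]
Expanding the products, one finds that for all $v,\tilde v\in\R^3$
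\begin{gather}
M_cv\cdot B_c\tilde v=q\,v\cdot\tilde v\,,\label{E.alg1}\\
|v|^2=v'\cdot(M_cv)'+v^3(B_cv)^3\,.\label{E.alg2}
\end{gather}

These matrices arise from the change of variables $\Phi(s,y):=(s,\eta(s,y))$.
Suppose that $\eta$ and $\nabla_s\eta$ are Lipschitz, let
$c=(g,q):=(\nabla_s\eta,\pd_y\eta)$, and assume that $q\geq\frac14$. If $V$ is a
$C^1$ vector field and $v:=V\circ\Phi$, the chain rule gives
\begin{equation}\label{E.chain}
(\nabla V^i)\circ\Phi=\bar\nabla v^i+q^{-1}N\,\pd_yv^i\,.
\end{equation}
Since $\pd_yg=\nabla_sq$, it follows that
\begin{gather}
q\,(\Div V)\circ\Phi=N\cdot\pd_yv+q\,\bar\nabla\cdot v\,,\qquad
q\,(\curl V)\circ\Phi=N\times\pd_yv+q\,\bar\nabla\times v\,,\label{E.dy}\\
\Div(B_cv)=q\,(\Div V)\circ\Phi\,,\qquad
\curl(M_cv)=B_c\big((\curl V)\circ\Phi\big)\,.\label{E.Piola}
\end{gather}
We are thus led to the following linear problem.

\begin{lemma}\label{L.L2}
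Let $c=(g,q)\in L^\infty(\M,\R^3)$ with $q\geq\frac14$. For every pair
$f=(f_1,f_2)$ of $L^2$ vector fields there is a unique $P=:S_cf\in L^2$ such that
\begin{equation}\label{E.divcurl}
\curl(M_cP-f_1)=0\,,\qquad\Div(B_cP-f_2)=0\,.
\end{equation}
Moreover, $\|S_cf\|_{L^2}\leq C\|f\|_{L^2}$, where $C$ depends only on
$\|c\|_{L^\infty}$.
\end{lemma}

\begin{proof}
The Fourier transform shows that the curl-free and the divergence-free fields
are orthogonal complements in $L^2(\M)^3$. In terms of $Z:=M_cP-f_1$, the problem
is therefore to find a curl-free $Z\in L^2$ such that
$B_cM_c^{-1}(Z+f_1)-f_2$ is orthogonal to all curl-free fields. The matrix
$B_cM_c^{-1}$ is bounded. It is uniformly positive because
$B_cM_c^{-1}Z\cdot Z=q|M_c^{-1}Z|^2$ by~\eqref{E.alg1}. Hence the Lax--Milgram
lemma applies.
\end{proof}

The effective system for the unknown $w=(c,v)=(g,q,v)$ is
\begin{equation}\label{E.system}
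\pd_tw=F(w)\,,\qquad\text{where}\qquad
\left\{
\begin{aligned}
F_1(w)&:=\nabla_s(N\cdot v)\,,\\
F_2(w)&:=-\nabla_s\cdot(qv')\,,\\
F_3(w)&:=-(v'\cdot\nabla_s)v-S_c\big(0,R(w)\big)\,,
\end{aligned}
\right.
\end{equation}
and
\[
R(w):=\big(F_2(w)\,v',\ -F_1(w)\cdot v'\big)-B_c\big((v'\cdot\nabla_s)v\big)\,.
\]
The first two equations move the leaves. The third is the momentum equation,
with $P:=S_c(0,R(w))$ as the pressure gradient. The term $R(w)$ is chosen so that
solutions satisfy $\pd_t(B_cv)=R(w)-B_cP$, and hence
\begin{equation}\label{E.constraint}
\pd_t\Div(B_cv)=0\,.
\end{equation}

The next lemma takes us from~\eqref{E.system} back to the Euler equations.

\begin{lemma}\label{L.back}
Let $\om$ be a strong solution of~\eqref{E.Euler}, with velocity $u$ and maximal
time $T_*$. Let $\eta^0$ be a Lipschitz function such that $\om(\cdot,0)$ is
tangent to the graph of $\eta^0(\cdot,y)$ for every $y$. Suppose that $w$
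solves~\eqref{E.system} on $[0,T]$, with
$w(0)=(\nabla_s\eta^0,\pd_y\eta^0,u(s,\eta^0,0))$, and that
\[
q\geq\tfrac14\,,\qquad\nabla_sw\in C([0,T],L^2)\,,\qquad
\pd_s^\alpha w\in C^1([0,T],L^\infty)\quad\text{for all }\alpha\,.
\]
Set $\eta:=\eta^0+\int_0^tN\cdot v\dd\tau$ and $\Phi:=(s,\eta)$. Then $T_*>T$, and
on $[0,T]$:
\begin{itemize}
\item[(a)] $(\nabla_s\eta,\pd_y\eta)=(g,q)$ and $v=u\circ\Phi$. The flow $X_t$
maps the graph of $\eta^0(\cdot,y)$ onto that of $\eta(\cdot,y,t)$.
\item[(b)] The field $\Omega:=q\,\om\circ\Phi$ satisfies
\begin{equation}\label{E.Omega}
N\cdot\Omega=0\,,\qquad\nabla_s\cdot\Omega'=0\,,\qquad
\pd_t\Omega+\sum_{j=1}^2\pd_{s_j}\big(v^j\Omega-\Omega^jv\big)=0\,.
\end{equation}
\item[(c)] With $C$ depending only on $T$ and $\sup(|w|+|\nabla_sw|)$,
\begin{equation}\label{E.bounds}
\|\om(\cdot,t)\|_{L^\infty}\leq C\|\om(\cdot,0)\|_{L^\infty}\,,\qquad
|\nabla u(x,t)|\leq C\big(1+|\om(x,t)|\big)\,.
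\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
By~\eqref{E.Piola} and~\eqref{E.constraint}, $\Div(B_cv)=0$ at all times. This
says that $\pd_y(N\cdot v)=F_2(w)$, so $(\nabla_s\eta,\pd_y\eta)=(g,q)$. It also
shows that $\eta$, $\nabla_s\eta$ and $\pd_t\eta$ are Lipschitz in $(s,y,t)$. With
$D_t:=\pd_t+v'\cdot\nabla_s$, the definition of $\eta$ reads
\begin{equation}\label{E.DtPhi}
D_t\Phi=v\,.
\end{equation}
Until the last line of the proof we consider times $t\leq T$ with $t<T_*$.

We first show that $d:=v-u\circ\Phi$ vanishes. By~\eqref{E.Euler}, the $C^1$ field
$Q:=-\pd_tu-(u\cdot\nabla)u$ is curl-free. As $\om$ has compact support,
$\nabla u$ and $\pd_tu=\BS[\curl(u\times\om)]$ decay exponentially. Hence $Q$,
$\nabla_sd$ and $\pd_td$ are bounded in $L^2$ locally in time, and so is $d$,
because $d(0)=0$. From~\eqref{E.system} and~\eqref{E.DtPhi} we get
\[
D_td=-(P-Q\circ\Phi)-({\rm D}u\circ\Phi)\,d\,.
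\]
Using the equation for $q$ and~\eqref{E.alg1}, we deduce that
\[
\frac12\frac{\rm d}{{\rm d}t}\int_\M q|d|^2=\int_\M q\,d\cdot D_td
=-\int_\M B_cd\cdot M_c(P-Q\circ\Phi)-\int_\M q\,d\cdot({\rm D}u\circ\Phi)\,d\,.
\]
By~\eqref{E.Piola}, $B_cd$ is divergence-free and $M_c(P-Q\circ\Phi)$ is
curl-free, so the first integral on the right is zero. Gr\"onwall's inequality
gives $d=0$.

Now fix $y$ and let $s(t)$ be an integral curve of $v'(\cdot,y,t)$ on $\T^2$.
By~\eqref{E.DtPhi}, $\Phi(s(t),y,t)$ is a trajectory of $u$, which completes the
proof of~(a). By~\eqref{E.Cauchy}, $\om$ then stays tangent to the leaves, that
is, $N\cdot\Omega=0$. In view of~\eqref{E.chain}, the vorticity equation becomes
\begin{equation}\label{E.stretch}
D_t(\om\circ\Phi)=\big((\om'\circ\Phi)\cdot\nabla_s\big)v\,.
\end{equation}
Also, $\nabla_s\cdot\Omega'=\Div(B_c(\om\circ\Phi))=0$ by~\eqref{E.Piola}.
Combining these two identities with the equation for $q$, we obtain~(b).

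The first bound in~\eqref{E.bounds} follows by integrating~\eqref{E.stretch}
along trajectories. Since $|N|\geq1$, \eqref{E.dy} yields
\[
|\pd_yv|\leq|N\cdot\pd_yv|+|N\times\pd_yv|\leq C\big(1+|\om\circ\Phi|\big)\,,
\]
and the second bound follows from~\eqref{E.chain}. Thus $u$ is bounded in
$W^{1,\infty}$, and~\eqref{E.continuation} forces $T_*>T$.
\end{proof}

\section{Uniform lifespan and proof of Theorem \ref{T.main}}\label{S.existence}

We will solve~\eqref{E.system} with the autonomous case of the abstract
Cauchy--Kovalevskaya theorem. From now on, unless otherwise indicated,
constants depend only on $C_0$ and $\rho_0$.

\begin{theorem}[Nishida~\cite{Nishida}]\label{T.Nishida}
Let $(Y_\rho,\|\cdot\|_\rho)$, $0<\rho\leq\rho_*$, be Banach spaces with
$Y_\rho\subset Y_{\rho'}$ and $\|\cdot\|_{\rho'}\leq\|\cdot\|_\rho$ for
$\rho'<\rho$. Let $w^0\in Y_{\rho_*}$ and $A,\delta_0>0$. Suppose that, whenever
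$0<\rho'<\rho\leq\rho_*$, $F$ maps the ball $\{\|w-w^0\|_\rho<\delta_0\}$ into
$Y_{\rho'}$ and satisfies on this ball
\begin{equation}\label{E.CK}
\|F(w)\|_{\rho'}\leq\frac A{\rho-\rho'}\,,\qquad
\|F(w)-F(\tilde w)\|_{\rho'}\leq\frac A{\rho-\rho'}\,\|w-\tilde w\|_\rho\,.
\end{equation}
Then for each $\rho<\rho_*$ there are $T>0$, depending only on
$A,\delta_0,\rho,\rho_*$, and a solution $w\in C^1([0,T],Y_\rho)$ of
$\pd_tw=F(w)$ with $w(0)=w^0$ and $\|w(t)-w^0\|_\rho<\delta_0$.
\end{theorem}

Let $E$ be the space of complex functions on $\M$ with finite norm
\[
\|f\|:=\|f\|_{L^\infty(\M)}+\|f\|_{L^2(\R,H^3(\T^2))}\,.
\]
To allow for limits as $y\to\pm\infty$, we let $Y$ consist of the functions
$f+a+b\sgn y$ with $f\in E$ and $a,b\in\CC$, normed by $\|f\|+|a|+|b|$. Moser's
inequality on $\T^2$,
\[
\|f\tilde f\|_{H^3}\leq C\big(\|f\|_{L^\infty}\|\tilde f\|_{H^3}
+\|\tilde f\|_{L^\infty}\|f\|_{H^3}\big)\,,
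\]
shows that multiplication is continuous on $Y$ and that $E$ is an ideal.

Write $f_z(s,y):=f(s+z,y)$ for $z\in\R^2$. We define $Y_\rho$ as the space of
real $f\in Y$ for which $z\mapsto f_z$ has a bounded holomorphic extension
$\{z\in\CC^2:|z|<\rho\}\to Y$, and set
\[
\|f\|_\rho:=\sup_{|z|<\rho}\|f_z\|\,,\qquad E_\rho:=Y_\rho\cap E\,.
\]
The same notation is used for vector-valued functions. These are Banach spaces.
The coefficients $a,b$ of $f_z$ do not depend on $z$, so $E_\rho$ is an ideal of
$Y_\rho$, and $\pd_{s_j}$ maps $Y_\rho$ into $E_{\rho'}$ for $\rho'<\rho$. The
product estimate in $Y$ and Cauchy's inequalities give
\begin{equation}\label{E.rules}
\|f\tilde f\|_\rho\leq C\|f\|_\rho\|\tilde f\|_\rho\,,\qquad
\|\pd_{s_j}f\|_{\rho'}\leq\frac{\|f\|_\rho}{\rho-\rho'}\,,\qquad
\|\pd_s^\alpha f\|_{L^\infty}\leq\alpha!\Big(\frac2\rho\Big)^{|\alpha|}\|f\|_\rho\,.
\end{equation}
If $f$ is measurable and $|f(\cdot,y)|_\rho\leq\mu(y)$ with
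$\mu\in L^2\cap L^\infty(\R)$, then Cauchy's inequalities on the strip show that
$f\in E_{\rho'}$ for $\rho'<\rho$, and
\begin{equation}\label{E.strip}
\|f\|_{\rho'}\leq C_{\rho,\rho'}\big(\|\mu\|_{L^2}+\|\mu\|_{L^\infty}\big)\,.
\end{equation}

We now complete the initial leaves to a foliation of $\M$. With
$\Lambda:=2(C_0+1)$ and $\zeta(y):=(1-|y|/\Lambda)_+$, let
\begin{equation}\label{E.eta0}
\eta^0_\ep(s,y):=
\begin{cases}
\nu^0_{\ep,y/\ep}(s)&\text{if }|y|\leq\ep\,,\\
y+\zeta(y\mp\ep)\big(\nu^0_{\ep,\pm1}(s)\mp\ep\big)&\text{if }\pm y\geq\ep\,.
\end{cases}
\end{equation}
The functions $\eta^0_\ep$ and $\nabla_s\eta^0_\ep$ are Lipschitz, and
$\pd_y\eta^0_\ep\geq\frac12$. The gradient
$c^0_\ep:=(\nabla_s\eta^0_\ep,\pd_y\eta^0_\ep)$ is bounded in $\cH_{\rho_0}$
uniformly in $y$ and $\ep$, and equals $(0,0,1)$ for $|y|\geq\Lambda+1$.
By~\eqref{E.strip}, there is a constant $K$ such that every $c^0_\ep$ lies in
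\[
\cC:=\big\{c^0=(g^0,q^0)\in Y_{\rho_0/2}:\ \|c^0\|_{\rho_0/2}\leq K,\ \
q^0\geq\tfrac12\big\}\,.
\]
The following estimate, proved in Section~\ref{S.divcurl}, is the heart of the
argument.

\begin{proposition}\label{P.divcurl}
There are $\delta_0\in(0,\frac14]$, $\si\in(0,\frac{\rho_0}{10}]$ and $C>0$ with
the following property. Let $0<\rho\leq5\si$, and call $c\in Y_\rho$
\emph{$\rho$-admissible} if $\|c-c^0\|_\rho<\delta_0$ for some $c^0\in\cC$. If
$c,\tilde c$ are $\rho$-admissible and $f\in E_\rho$, then $S_cf\in E_\rho$ and
\begin{equation}\label{E.S}
\|S_cf\|_\rho\leq C\|f\|_\rho\,,\qquad
\|S_cf-S_{\tilde c}f\|_\rho\leq C\|c-\tilde c\|_\rho\|f\|_\rho\,.
\end{equation}
\end{proposition}

We apply it first to the initial velocity
$v^0_\ep(s,y):=u_\ep(s,\eta^0_\ep(s,y),0)$, and then to the pressure.

\begin{lemma}\label{L.data}
There is a constant $K'$ such that $\|v^0_\ep\|_{5\si}\leq K'$ for all
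$\ep\in(0,1)$.
\end{lemma}

\begin{proof}
We drop the index $\ep$ and set $\varpi^0_l:=0$ for $|l|>1$. By~\eqref{E.Piola}
and (H2),
\[
\Div(B_{c^0}v^0)=0\,,\qquad
\curl(M_{c^0}v^0)=\ep^{-1}\big((\varpi^0_{y/\ep})',0\big)\,,\qquad
\nabla_s\cdot(\varpi^0_l)'=0\,.
\]
The last identity says that the horizontal field $\varpi^0_l\times e_3$ is
curl-free on $\T^2$. Hence
\[
\int_{-1}^1\varpi^0_l\times e_3\dd l=\beta+\bar\nabla\psi\,,\qquad
\beta:=\Big(\int_\M\om^0\dd x\Big)\times e_3\,,
\]
for a function $\psi$ on $\T^2$ with $\psi(0)=0$ and $|\psi|_{\rho_0}\leq C$. With
$\xi(y):=\min\{y_+,1\}$, define
\begin{equation}\label{E.m}
m:=\int_{-\infty}^{y/\ep}\varpi^0_l\times e_3\dd l
-\nabla_{s,y}\big(\xi(y-\ep)\psi(s)\big)-\frac\beta2\,,\qquad
v^\infty:=\frac\beta2\sgn y\,.
\end{equation}
Then $\curl m=\curl(M_{c^0}v^0)$, and $m=v^\infty$ for $|y|\geq2$. The behavior
of $G$ at infinity gives $v^0-v^\infty\in L^2$. Since $v^\infty$ is horizontal,
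$M_{c^0}v^\infty=v^\infty$ and $\Div v^\infty=0$. Therefore
\begin{equation}\label{E.v0}
v^0=v^\infty+S_{c^0}f^0\,,\qquad
f^0:=\big(m-v^\infty,\ v^\infty-B_{c^0}v^\infty\big)\,.
\end{equation}
The function $f^0$ vanishes for $|y|\geq\Lambda+1$, and
$|f^0(\cdot,y)|_{\rho_0}\leq C$ by (H3). We conclude by~\eqref{E.strip}
and~\eqref{E.S}.
\end{proof}

\begin{lemma}\label{L.F}
Let $\cO_\rho$ be the set of $w=(c,v)\in Y_\rho$ such that $c$ is
$\rho$-admissible and $\|v\|_\rho\leq K'+1$. There is a constant $A$ such that,
for $0<\rho'<\rho\leq5\si$, the map $F$ in~\eqref{E.system} sends $\cO_\rho$ into
$E_{\rho'}$ and satisfies~\eqref{E.CK} for all $w,\tilde w\in\cO_\rho$.
\end{lemma}

\begin{proof}
Each of $F_1(w)$, $F_2(w)$, $(v'\cdot\nabla_s)v$ and $R(w)$ is linear in
$\nabla_sw$, with coefficients that are polynomials in~$w$. By~\eqref{E.rules},
these maps take values in $E_{\rho'}$ and obey~\eqref{E.CK}. By~\eqref{E.S} at
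radius $\rho'$, so does $w\mapsto S_c(0,R(w))$.
\end{proof}

\subsection{Proof of Theorem \ref{T.main}}

\begin{proof}[Proof of (i), (ii) and the smoothness statement]
By Lemmas~\ref{L.data} and~\ref{L.F}, Theorem~\ref{T.Nishida} applies with
$\rho_*=5\si$ and datum $w^0_\ep:=(c^0_\ep,v^0_\ep)$. We obtain a time $T$,
independent of $\ep$, and solutions
$w_\ep=(g_\ep,q_\ep,v_\ep)\in C^1([0,T],Y_{4\si})$ of~\eqref{E.system} with
\begin{equation}\label{E.uniform}
\|w_\ep-w^0_\ep\|_{4\si}<\delta_0\leq\tfrac14\,,\qquad
\|w_\ep\|_{4\si}+\|\pd_tw_\ep\|_{3\si}\leq C\,.
\end{equation}
In particular $q_\ep\geq\frac14$, and Lemma~\ref{L.back} applies. Hence $\om_\ep$
exists beyond time $T$ and is tangent to the transported leaves, which are the
graphs of $\nu_{\ep,l}(s,t):=\eta_\ep(s,\ep l,t)$. Since
$\ep^{-1}\pd_l\nu_{\ep,l}=q_\ep(\cdot,\ep l,\cdot)$, part (ii) follows
from~\eqref{E.spacing}, \eqref{E.uniform} and~\eqref{E.Cauchy}.

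The map $(s,l)\mapsto(s,\nu_{\ep,l}(s,t))$ is bi-Lipschitz. Its inverse is $C^r$,
because the label $l$ of a point $x$ is the initial label of $X_t^{-1}(x)$. It is
therefore a $C^r$ diffeomorphism, and~\eqref{E.layers} is the change of variables
formula. If the data are smooth in~$l$, all this holds for every $r$ with the
same $T$, and~\eqref{E.Euler} gives smoothness in time.
\end{proof}

\begin{proof}[Proof of (iii)]
We write $O(\kappa)$ for a function whose derivatives $\pd_s^\alpha$ are bounded
by $C_\alpha\kappa$ for every $\alpha$, including $\alpha=0$.

\smallskip\noindent\emph{Step 1: compactness.}
By~\eqref{E.uniform} and~\eqref{E.rules}, the functions
$\pd_s^\alpha\nu_{\ep,0}$ and $\pd_s^\alpha v_\ep(\cdot,y,\cdot)$ are bounded and
Lipschitz in $t$, with constant $C\alpha!\,\si^{-|\alpha|}$. This holds for every
$y$, as $v_\ep=u_\ep\circ\Phi_\ep$ is continuous. By the Arzel\`a--Ascoli theorem,
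every sequence $\ep\to0$ has a subsequence along which
\[
\nu_{\ep,0}\to h\,,\qquad v_\ep(\cdot,\pm\ep,\cdot)\to v^\pm\qquad
\text{in }C([0,T],C^k(\T^2))\text{ for all }k\,,
\]
for some $h,v^\pm\in C([0,T],\cH_{\si/2})$. As
$\nu_{\ep,l}=\nu_{\ep,0}+O(\ep)$, we have $\nu_{\ep,l}\to h$ uniformly in $l$, and
$N_\ep(\cdot,\pm\ep,\cdot)\to N_h:=(-\nabla_sh,1)$. Set
$\bar v:=\frac12(v^++v^-)$ and $[v]:=v^+-v^-$.

\smallskip\noindent\emph{Step 2: integration across the layer.}
Let $n_\ep:=N_\ep\cdot v_\ep=\pd_t\eta_\ep$. Both
$\pd_yN_\ep=-\bar\nabla q_\ep$ and $\pd_yn_\ep=-\nabla_s\cdot(q_\ep v_\ep')$ are
$O(1)$. Thus $n_\ep$ varies by $O(\ep)$ across the layer, and in the limit
\begin{equation}\label{E.lim1}
\pd_th=N_h\cdot v^+=N_h\cdot v^-=N_h\cdot\bar v\,.
\end{equation}
By~\eqref{E.dy}, $\Omega_\ep=N_\ep\times\pd_yv_\ep+O(1)$. Since
$v\times(N\times\pd_yv)=(v\cdot\pd_yv)N-(N\cdot v)\pd_yv$, it follows that
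\begin{equation}\label{E.exact}
\Omega_\ep=\pd_y(N_\ep\times v_\ep)+O(1)\,,\qquad
v_\ep\times\Omega_\ep=\pd_y\big(\tfrac12|v_\ep|^2N_\ep-n_\ep v_\ep\big)+O(1)\,.
\end{equation}
Integrating over $|y|<\ep$, we obtain the following limits in every
$C([0,T],C^k(\T^2))$:
\begin{gather*}
\int_{-1}^1\varpi_{\ep,l}\dd l=\int_{-\ep}^\ep\Omega_\ep\dd y
\ \to\ N_h\times[v]=:\varpi\,,\\
\int_{-\ep}^\ep v_\ep\times\Omega_\ep\dd y
\ \to\ (\bar v\cdot[v])N_h-(\bar v\cdot N_h)[v]=\bar v\times\varpi\,.
\end{gather*}
The nonzero fluxes $v^j\Omega^i-\Omega^jv^i$ in~\eqref{E.Omega} are, up to sign,
components of $v\times\Omega$. We can thus integrate~\eqref{E.Omega} over
$|y|<\ep$ and pass to the limit, which gives
\begin{equation}\label{E.lim2}
\nabla_s\cdot\varpi'=0\,,\qquad
\pd_t\varpi+\sum_{j=1}^2\pd_{s_j}(\bar v^j\varpi)=(\varpi'\cdot\nabla_s)\bar v\,.
\end{equation}

\smallskip\noindent\emph{Step 3: identification of the limit.}
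The field $\varpi=N_h\times[v]$ is tangent to the graph of $h$. Define
$\om^\sing$ from this pair by~\eqref{E.sing}. We have
$\|\om^0_\ep\|_{L^\infty}\leq C/\ep$, so $|\varpi_{\ep,l}|\leq C$
by~\eqref{E.bounds}. For every continuous vector field $\varphi$, therefore,
\[
\int_\M\om_\ep\cdot\varphi\dd x
=\int_{\T^2}\int_{-1}^1\varpi_{\ep,l}\cdot\varphi(s,\nu_{\ep,l})\dd l\dd s
\ \to\ \int_{\T^2}\varpi\cdot\varphi(s,h)\dd s\,.
\]
That is, $\om_\ep(\cdot,t)\to\om^\sing(\cdot,t)$. Since the supports shrink to the
graph of $h$ and $G$ is smooth away from the origin, $u_\ep\to u^\sing$ pointwise
off this graph.

Outside the layer, $|\nabla u_\ep|\leq C$ by~\eqref{E.bounds}. For fixed $a>0$ and
small $\ep$ we thus have
\[
|u_\ep(s,h\pm a,t)-v_\ep(s,\pm\ep,t)|\leq C\,|h\pm a-\nu_{\ep,\pm1}|\,.
\]
In the limit, $|u^\sing(s,h\pm a,t)-v^\pm(s,t)|\leq Ca$. Hence $v^\pm=u^\pm$ and
$\bar v=\tilde u$. By~\eqref{E.lim1} and~\eqref{E.lim2}, $(h,\varpi)$ is an
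analytic solution of~\eqref{E.BR} on $[0,T]$ with data $(h^0,\varpi^0)$. There is
only one such solution~\cite{SSBF}, so the whole family converges.
\end{proof}

\section{The div--curl estimate}\label{S.divcurl}

Let us write $L_cP:=(M_cP,B_cP)$. Then $P=S_cf$ is the only $L^2$ field such that,
in the pair $L_cP-f=(Z_1,Z_2)$, $Z_1$ is curl-free and $Z_2$ is divergence-free.
Note that $L_c-L_{\tilde c}$ is a matrix whose entries are linear in
$c-\tilde c$.

\begin{proof}[Proof of Proposition~\ref{P.divcurl}]
We begin by showing that
\begin{equation}\label{E.base}
\|S_{c^0}f\|\leq C\|f\|\qquad\text{for all }c^0\in\cC\text{ and }f\in E\,.
\end{equation}
We may take $f$ real. Let $P:=S_{c^0}f$. By~\eqref{E.rules},
$\|\pd_s^\alpha c^0\|_{L^\infty}\leq C_\alpha$ for every $\alpha$. Taking
difference quotients in $s$ in~\eqref{E.divcurl} and using Lemma~\ref{L.L2}, we
find that
\[
\pd_{s_j}P=S_{c^0}\big(\pd_{s_j}f-(\pd_{s_j}L_{c^0})P\big)
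\]
whenever $f\in L^2(\R,H^1)$. By induction, $S_{c^0}$ is bounded on $L^2(\R,H^k)$
for $k=0,1,2,3$. Thus $P$ and $(Z_1,Z_2):=L_{c^0}P-f$ are bounded by $C\|f\|$ in
$L^2(\R,H^3)$. Now~\eqref{E.divcurl} contains the equations
\begin{equation}\label{E.normal}
\pd_yZ_1'=\nabla_sZ_1^3\,,\qquad\pd_yZ_2^3=-\nabla_s\cdot Z_2'\,.
\end{equation}
Hence $Z_1'$ and $Z_2^3$ are bounded by $C\|f\|$ in $H^1(\R,H^2(\T^2))$, which
embeds in $L^\infty(\M)$. By~\eqref{E.alg2},
\[
|P|\leq|(M_{c^0}P)'|+|(B_{c^0}P)^3|=|Z_1'+f_1'|+|Z_2^3+f_2^3|\leq C\|f\|\,,
\]
and~\eqref{E.base} follows.

To obtain analyticity we treat the translation as a parameter, in the spirit
of~\cite{Angenent}. Let $\rho\leq5\si$, $\|c-c^0\|_\rho<\delta_0$ and
$f\in E_\rho$. For complex $z$ with $|z|<\rho$, the Schwarz lemma gives
\[
\|c_z-c^0\|\leq\|c_z-c^0_z\|+\|c^0_z-c^0\|\leq\delta_0+20K\si/\rho_0\,.
\]
By~\eqref{E.base}, we can fix $\delta_0$ and $\si$ so small that the operator
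$S_{c^0}(L_{c_z}-L_{c^0})$ has norm at most $\frac12$ on $E$. The Neumann series
then shows that
\[
P(z):=\big(I+S_{c^0}(L_{c_z}-L_{c^0})\big)^{-1}S_{c^0}f_z
\]
is a holomorphic map from $\{|z|<\rho\}$ to $E$, bounded by $C\|f\|_\rho$. By
construction, $P(z)$ solves~\eqref{E.divcurl} with $(c_z,f_z)$ in place of
$(c,f)$. For real $z$, the uniqueness in Lemma~\ref{L.L2} gives
$P(z)=(S_cf)_z$. This proves that $S_cf\in E_\rho$, together with the first bound
in~\eqref{E.S}. The second bound follows from the first and the identity
\[
S_cf-S_{\tilde c}f=S_{\tilde c}\big((L_{\tilde c}-L_c)S_cf\big)\,.\qedhere
\]
\end{proof}

The proof of Theorem~\ref{T.main} is now complete.

\section{Rate of convergence and proof of Theorem \ref{T.intro}}\label{S.rate}

Theorem~\ref{T.main} says that the layer has width $O(\ep)$ and approaches the
sheet. The inclusion~\eqref{E.supp} asks in addition that it stay within distance
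$O(\ep)$ of the sheet. This follows from the next estimate, whose planar analogue
is in~\cite{EFM2}.

\begin{proposition}\label{P.rate}
In the setting of Theorem~\ref{T.main}\,(iii), let
\[
\kappa_\ep:=\ep+|\nu^0_{\ep,0}-h^0|_{\rho_0}
+\Big|\int_{-1}^1\varpi^0_{\ep,l}\dd l-\varpi^0\Big|_{\rho_0}\,.
\]
There is $T'\in(0,T]$, depending only on $C_0$ and $\rho_0$, such that for all
$t\leq T'$ and $k\in\mathbb N$
\[
\sup_{|l|\leq1}\|\nu_{\ep,l}-h\|_{C^k(\T^2)}
+\Big\|\int_{-1}^1\varpi_{\ep,l}\dd l-\varpi\Big\|_{C^k(\T^2)}\leq C_k\kappa_\ep\,.
\]
\end{proposition}

To compare two solutions, we remove their layers. Set
\[
J_\ep f(s,y):=f(s,y+\ep\sgn y)\,.
\]
This operator commutes with products and with $\nabla_s$, and does not increase
$\|\cdot\|_\rho$. It therefore preserves $\cC$, admissibility and $\cO_\rho$. It
almost commutes with $S_c$:

\begin{lemma}\label{L.cut}
If $c$ is $3\si$-admissible and $f\in E_{3\si}$, then
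$\|J_\ep S_cf-S_{J_\ep c}J_\ep f\|_{2\si}\leq C\ep\|f\|_{3\si}$.
\end{lemma}

\begin{proof}
Let $(Z_1,Z_2):=L_cS_cf-f$, $j_1:=\int_{-\ep}^\ep Z_1^3\dd y$ and
$j_2:=-\int_{-\ep}^\ep Z_2'\dd y$. By~\eqref{E.S},
$|j_1|_{3\si}+|j_2|_{3\si}\leq C\ep\|f\|_{3\si}$. Away from $y=0$, the field
$J_\ep Z_1$ is curl-free and $J_\ep Z_2$ is divergence-free. By~\eqref{E.normal},
$J_\ep Z_1'$ jumps by $\nabla_sj_1$ across $y=0$, and $J_\ep Z_2^3$ jumps by
$\nabla_s\cdot j_2$. The fields
\[
\phi_1:=\mathbf 1_{\{y>0\}}\,e^{-y}\,(\nabla_sj_1,\,-j_1)\,,\qquad
\phi_2:=\mathbf 1_{\{y>0\}}\,e^{-y}\,(j_2,\,\nabla_s\cdot j_2)
\]
have the same properties and the same jumps. Hence $J_\ep Z_1-\phi_1$ is
curl-free and $J_\ep Z_2-\phi_2$ is divergence-free on all of $\M$. This means
that $J_\ep S_cf=S_{J_\ep c}(J_\ep f+\phi)$ with $\phi:=(\phi_1,\phi_2)$. Since
$\|\phi\|_{2\si}\leq C\ep\|f\|_{3\si}$ by~\eqref{E.strip}, the lemma follows
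from~\eqref{E.S}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.rate}]
Take $\ep,\tilde\ep\in(0,1)$, and set $\kappa:=\kappa_\ep+\kappa_{\tilde\ep}$ and
$W:=J_\ep w_\ep-J_{\tilde\ep}w_{\tilde\ep}$. By~\eqref{E.eta0} and~\eqref{E.m},
the functions $J_\ep c^0_\ep$, $J_\ep m_\ep$ and $v^\infty_\ep$ are obtained from
$\nu^0_{\ep,\pm1}\mp\ep$ and $\int_{-1}^1\varpi^0_{\ep,l}\dd l$ by affine maps that
do not depend on $\ep$. These maps are Lipschitz from $\cH_{\rho_0}$ to
$Y_{2\si}$ by~\eqref{E.strip}, so the three functions change by at most $C\kappa$
when $\ep$ is replaced by $\tilde\ep$. From~\eqref{E.v0}, Lemma~\ref{L.cut}
and~\eqref{E.S} we get $\|W(0)\|_{2\si}\leq C\kappa$. Likewise,
$\|R(w_\ep)\|_{3\si}\leq C$ by~\eqref{E.uniform}, so Lemma~\ref{L.cut} gives
\[
\|\pd_tJ_\ep w_\ep-F(J_\ep w_\ep)\|_{2\si}\leq C\ep\,.
\]

We conclude with a standard weighted norm (cf.~\cite{Safonov}). With $A$ as in
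Lemma~\ref{L.F}, put $\lambda:=12A$ and $\theta(\rho,t):=2\si-\rho-\lambda t$. Let
$\mathcal N<\infty$ be the supremum of $\theta(\rho,t)^{1/2}\|W(t)\|_\rho$ over all
$\rho>0$ and $t\in[0,T]$ with $\theta(\rho,t)>0$. For such $(\rho,t)$, we apply
Lemma~\ref{L.F} at each time $\tau\leq t$ with the radii $\rho$ and
$\rho+\frac12\theta(\rho,\tau)$. This yields
\[
\|W(t)\|_\rho\leq C\kappa
+A\,\mathcal N\int_0^t\Big(\frac{\theta(\rho,\tau)}2\Big)^{-3/2}\dd\tau
\leq C\kappa+\frac{6A}\lambda\,\mathcal N\,\theta(\rho,t)^{-1/2}\,.
\]
Hence $\mathcal N\leq C\kappa+\frac12\mathcal N$, and so
$\|W(t)\|_\si\leq C\kappa$ for $t\leq T':=\min\{T,\si/(2\lambda)\}$.

The functions $g_\ep$ and $v_\ep$ are continuous. Letting $y\to0^\pm$ in the bound
for $W$, and then $\tilde\ep\to0$, we find in the notation of
Section~\ref{S.existence} that
\[
N_\ep(\cdot,\pm\ep,t)=N_h+O(\kappa_\ep)\,,\qquad
v_\ep(\cdot,\pm\ep,t)=v^\pm+O(\kappa_\ep)\,.
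\]
By~\eqref{E.lim1}, $\pd_t(\nu_{\ep,1}-h)=O(\kappa_\ep)$, which gives
$\nu_{\ep,l}-h=O(\kappa_\ep)$. Integrating the first identity in~\eqref{E.exact}
over $|y|<\ep$ gives $\int_{-1}^1\varpi_{\ep,l}\dd l=\varpi+O(\kappa_\ep)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.intro}]
Let $(h^0,\varpi^0)$ be the initial data of the sheet, and choose $\rho_0$ so that
$h^0$, $\nabla_sh^0$ and $\varpi^0$ belong to $\cH_{\rho_0}$. Take
$\chi\in C^\infty_c((-\frac12,\frac12))$ with integral one, and set
\[
\nu^0_{\ep,l}:=h^0+\ep l\,,\qquad
\widetilde\om^0_{\ep,l}:=\ep^{-1}\chi(l)\,\varpi^0\,.
\]
Conditions \eqref{E.spacing}, (H1) and (H3) are clear. Condition (H2) holds
by~\eqref{E.Piola}, because $\varpi^0$ is tangent to the graph of $h^0$ and
$\nabla_s\cdot(\varpi^0)'=0$. Since $\kappa_\ep=\ep$, the result follows from
Theorem~\ref{T.main} and Proposition~\ref{P.rate}.
\end{proof}

\end{document}
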